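\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Top}[1]{\mathsf{Top}_{#1}}
\newcommand{\KL}[2]{\mathrm{D}(#1\,\|\,#2)}
\newcommand{\kl}[2]{\mathrm{d}(#1\,\|\,#2)}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Tight Bounds for Generalized Makespan on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{Generalized Makespan Problem} (GMP), $n$ jobs must be placed on unrelated machines. Each machine measures its load by applying its own symmetric monotone norm to the sizes of its jobs, and the largest load is to be minimized. Deng, Li and Rabani gave an $O(\log n)$ approximation. Ayyadevara, Bansal and Prabhu proved $\Omega(\log^{\delta}n)$ hardness for a small constant $\delta>0$, assuming $\mathsf{NP}\not\subseteq\mathsf{ZTIME}(n^{O(\log\log n)})$, and conjectured that an $O(\sqrt{\log n})$ approximation exists.

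We determine the approximability of GMP up to a constant factor. We show that it is $\mathsf{NP}$-hard to approximate within $c\sqrt{\log n}$ for some constant $c>0$, and we prove the conjecture by giving a deterministic $O(\sqrt{\log n})$ approximation.
\end{abstract}

\section{Introduction}
We study how well the makespan on unrelated machines can be approximated when loads are measured by general norms. There is a set $J$ of $n$ jobs and a set $M=[m]$ of machines, and job $j$ has size $p_{ij}\in[0,\infty]$ on machine $i$. In the classical problem a machine's load is the total size of its jobs, and Lenstra, Shmoys and Tardos \cite{LST90} approximate the largest load within a factor $2$. Chakrabarty and Swamy \cite{CS19} showed that a constant factor remains possible if the maximum is replaced by any symmetric monotone norm of the load vector, and the constant is now $2+\eps$ \cite{IS21}. Here a norm is \emph{symmetric} if permuting coordinates leaves it unchanged, and \emph{monotone} if it is nondecreasing in each coordinate on nonnegative vectors. A basic example is $\Top{k}$, the sum of the $k$ largest absolute values.

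\head{Norms on the machines.}
Deng, Li and Rabani \cite{DLR23} also let each machine $i$ have a symmetric monotone \emph{inner norm} $\psi_i$ on $\R^n$. If $i$ receives the set of jobs $C$, its load is
\[
\psi_i(C):=\psi_i(p_i[C]),
\]
where the vector $p_i[C]$ has entry $p_{ij}$ for $j\in C$ and $0$ elsewhere. The loads are then combined by a symmetric monotone \emph{outer norm}. They gave a randomized $O(\log n)$ approximation for this problem. That is optimal in general, since inner norm $\ell_\infty$ and outer norm $\ell_1$ capture Set Cover. Online and packing problems with such norms are studied in \cite{KMPS25,AIS26}.

\head{Generalized Makespan Problem (GMP).}
GMP is the case of outer norm $\ell_\infty$: we want an assignment that minimizes the largest load. For top-$k$ inner norms there is a $3$-approximation \cite{DLR23}. For general inner norms, Ayyadevara, Bansal and Prabhu \cite{ABP23} ruled out a constant factor. They proved $\Omega(\log^\delta n)$ hardness unless $\mathsf{NP}\subseteq\mathsf{ZTIME}(n^{O(\log\log n)})$, where $\delta>0$ is an unspecified constant coming from parallel repetition. They noted that a label cover instance obtainable from the $2$-to-$2$ conjecture with perfect completeness would give $\delta=1/8$. They also exhibited an $\Omega(\sqrt{\log n})$ integrality gap for the configuration LP, and conjectured that this LP can be rounded within $O(\sqrt{\log n})$. To our knowledge neither the hardness nor the $O(\log n)$ algorithm has been improved since, even for restricted assignment (where $p_{ij}\in\{p_j,\infty\}$).

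\subsection{Our Results}
We show that the best polynomial-time approximation ratio for GMP is $\Theta(\sqrt{\log n})$ unless $\mathsf{P}=\mathsf{NP}$. The upper bound confirms the conjecture of \cite{ABP23}. As usual, the norms are given by value oracles.

\begin{theorem}\label{thm:alg}
GMP has a deterministic polynomial-time $O(\sqrt{\log n})$-approximation algorithm. The integrality gap of its configuration LP is $O(\sqrt{\log n})$.
\end{theorem}

The algorithm gives each machine $O(\sqrt{\log n})$ configurations from the LP solution. These do not cover all the jobs. We show that they can be chosen so that, on every machine at once, the jobs left over are few enough to be absorbed at a further cost of $O(\sqrt{\log n})$. The proof is in Section~\ref{sec:alg}.

Our second result raises the exponent in the hardness theorem of \cite{ABP23} to its optimal value, and weakens the assumption to $\mathsf{P}\ne\mathsf{NP}$.

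\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that it is $\mathsf{NP}$-hard to approximate GMP within a factor $c\sqrt{\log n}$. More precisely, it is $\mathsf{NP}$-hard to distinguish instances with an assignment of makespan at most $3$ from instances in which every assignment has average machine load more than $3c\sqrt{\log n}$. This holds for restricted assignment, with the same inner norm on all machines.
\end{theorem}

The last step of our reduction uses the multi-scale norm and the cyclic shifts of \cite{ABP23}. What is new is the covering problem fed into it. We prove that hypergraph vertex cover has a gap of order $\sqrt{\log n}$ in a strong quantitative sense: in the negative case, every set of small constant density misses an $e^{-O(\sqrt{\log n})}$ fraction of the edges. This is done in Section~\ref{sec:hard}. The only PCP result we use is the constant-query, low-error theorem of \cite{RS97,AS03,DFKRS11}.

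\head{Remark.}
The lower bound holds for every choice of outer norm $\phi$. Indeed, if the loads have average $a$, then averaging over permutations shows that the objective is at least $a\,\phi(1,\dots,1)$. If all loads are at most $3$, it is at most $3\phi(1,\dots,1)$.

\section{Preliminaries}
We write $\log$ for the logarithm to base $2$. The set functions $C\mapsto\psi_i(C)$ are monotone and subadditive. The rest of this section is needed only for Theorem~\ref{thm:hard}.

\subsection{Block Hypergraphs}
\begin{definition}\label{def:block}
An \emph{$(h,w)$-hypergraph} $H=(X,\cE)$ has a vertex set $X$, partitioned into \emph{blocks} of size $h$, and a nonempty multiset $\cE$ of nonempty edges. Every edge has at most $w$ vertices, and every vertex lies in at most $w|\cE|/|X|$ edges. We say that $H$ is
\begin{itemize}
\item \emph{coverable} if some set with exactly one vertex from each block meets every edge;
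\item \emph{$(\eps,\delta)$-robust} if every $O\subseteq X$ with $|O|\le\eps|X|$ is disjoint from at least $\delta|\cE|$ edges.
\end{itemize}
\end{definition}

We will specify $\cE$ by a procedure that generates a random edge from a uniformly random seed. The multiset $\cE$ then has one edge for each seed.

\subsection{Low-Error PCPs}
A \emph{$k$-CSP} over an alphabet $\Sigma$ is a multiset $E$ of constraints. A constraint $e$ consists of variables $v_1(e),\dots,v_k(e)$ and a set $R_e\subseteq\Sigma^k$ of satisfying assignments. By padding with dummy variables, we assume that the $k$ variables of a constraint are distinct.

The sliding scale conjecture is known to hold for all errors down to $2^{-(\log N)^\beta}$, for any fixed $\beta<1$; see \cite[Section 1]{DHK15} for this formulation and its history. We need only the following part of that range.

\begin{theorem}[\cite{RS97,AS03,DFKRS11}]\label{thm:pcp}
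There are absolute constants $k$ and $c_0$ such that the following holds for every efficiently computable $\eta=\eta(N)\in[1/\log N,1/2]$. A 3SAT formula of size $N$ can be transformed in deterministic polynomial time into a $k$-CSP with $|\Sigma|\le\eta^{-c_0}$. If the formula is satisfiable, some assignment satisfies all constraints. Otherwise, every assignment satisfies at most an $\eta$ fraction of them.
\end{theorem}

\subsection{Expanders and Relative Entropy}
For every $N$ and $\lambda\in(0,1/2]$, one can construct in time $\mathrm{poly}(N,1/\lambda)$ a regular multigraph on $N$ vertices, of degree $\lambda^{-O(1)}$, whose nontrivial normalized eigenvalues are at most $\lambda$ in absolute value (see \cite{HLW06}). Let $A$ be a vertex set of density $\alpha$ in this graph. The fraction of neighbors of a random vertex that lie in $A$ has mean $\alpha$ and variance at most $\lambda^2\alpha$. By Chebyshev's inequality,
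\begin{equation}\label{eq:sampler}
\Pr_v[\text{less than an $\alpha/2$ fraction of the neighbors of $v$ lie in $A$}]\le 4\lambda^2/\alpha .
\end{equation}

Let $\KL{P}{Q}$ denote relative entropy, with natural logarithms, and let $\kl{y}{z}$ be its value for Bernoulli distributions with means $y$ and $z$. Besides the chain rule and the data processing inequality, we use these standard bounds, where $A$ is any event:
\begin{gather}
\KL{P}{Q}\le\sum_x\frac{(P(x)-Q(x))^2}{Q(x)},\qquad \kl{y}{z}\ge 2(y-z)^2,\label{eq:chi}\\
\kl{y}{z}\ge\frac{(z-y)^2}{2z}\quad\text{for }y\le z,\label{eq:lowertail}\\
\KL{P}{Q}\ge P(A)\ln\frac1{Q(A)}-\ln 2.\label{eq:event}
\end{gather}

\section{Rounding the Configuration LP}\label{sec:alg}
We first recall the LP and explain the idea of the rounding. We then compare a general norm with a linear function, choose the configurations, and prove Theorem~\ref{thm:alg}.

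\head{Configuration LP.}
For a target $T$, the program $\mathrm{LP}(T)$ has a variable $x_{i,C}\ge0$ for each machine $i$ and each $C\subseteq J$ with $\psi_i(C)\le T$. Its constraints are
\[
\sum_C x_{i,C}\le 1\quad(i\in M),\qquad\qquad \sum_{i}\sum_{C\ni j}x_{i,C}\ge 1\quad(j\in J).
\]
Requiring equality for the jobs, as in \cite{ABP23}, makes no difference, since jobs can be removed from configurations. It is known how to solve this LP approximately \cite{DLR23}. For completeness we prove the weak version that we need, using the dyadic sparsification of \cite{CS19}.

\begin{lemma}\label{lem:solve}
Given $T>0$, one can in deterministic polynomial time either conclude that $\mathrm{LP}(T)$ is infeasible or find a solution of $\mathrm{LP}(5T)$ with polynomial support.
\end{lemma}
\begin{proof}
Scale so that $T=1$, and fix a machine $i$. Let $u=1/\psi_i(1,0,\dots,0)$ and $G=\{u2^{-a}:0\le a\le\lceil\log n\rceil\}$. A \emph{profile} is a nonincreasing vector $v\in G^n$ that is constant on each index range $[2^t,2^{t+1})$. There are $O(n^2)$ profiles. A set $C$ \emph{fits} $v$ if its jobs can be matched to distinct coordinates of $v$ that are at least their sizes. Let $\mathcal C_i$ consist of the sets that fit some profile with $\psi_i(v)\le5$. All these sets have load at most $5$.

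We claim that $\mathcal C_i$ contains every $C$ with $\psi_i(C)\le1$. Let $a_1\ge\dots\ge a_n$ be the entries of $p_i[C]$, so that $a_1\le u$. For $r\in[2^t,2^{t+1})$, let $v_r$ be the least element of $G$ that is at least $a_{2^t}$. Then $C$ fits $v$, and $v_r\le 2a_{\lceil r/2\rceil}+u/n$. The vector $(a_{\lceil r/2\rceil})_r$ is a sum of two vectors, each dominated by a permutation of $a$. Hence $\psi_i(v)\le4+1$, proving the claim.

Now consider the LP whose configurations on machine $i$ are the sets in $\mathcal C_i$. Separation for its dual asks for a set of maximum weight in $\mathcal C_i$. This takes one bipartite matching computation per profile, so the ellipsoid method applies \cite{GLS88}.
\end{proof}

\head{The main idea.}
Scale so that the configurations in the LP solution have load at most $1$. Give a job weight $1/\kappa$ on a machine that can hold exactly $\kappa$ copies of it. We will see that a configuration has weight $O(\log n)$, while a set of weight $O(1/K)$ has load $O(\log_K n)$. Sampling $O(\log K)$ configurations per machine leaves a job uncovered with probability $1/\mathrm{poly}(K)$. So one may hope for load $O(\log K+\log_K n)$, which is $O(\sqrt{\log n})$ for $K\approx2^{\sqrt{\log n}}$.

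The difficulty is that a machine is overloaded by leftover jobs with probability $1/\mathrm{poly}(K)$, and this is far too large for a union bound. Our remedy is to send each leftover job to the machine on which it is \emph{lightest}, among those that could have covered it. The choice made by one machine then changes the leftover weights of all machines by only $\mathrm{polylog}(n)$ in total. Small influences can now be handled by concentration, and large influences form a graph of degree $\mathrm{poly}(K)$.

\head{Capacities.}
If $\psi_i(\{j\})\le1$, the \emph{capacity} $\kappa_{ij}$ is the largest $\kappa\in[n]$ such that the vector with $\kappa$ entries $p_{ij}$, and zeros elsewhere, has $\psi_i$-norm at most $1$.

\begin{lemma}\label{lem:capacity}
Let $A$ be a set of jobs with $\psi_i(\{j\})\le1$ for all $j\in A$, and let $W=\sum_{j\in A}1/\kappa_{ij}$.
\begin{enumerate}
\item[(i)] If $\psi_i(A)\le1$, then $W\le1+\ln n$.
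\item[(ii)] For every integer $K\ge2$, we have $\psi_i(A)\le1+\log_Kn+KW$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\psi_i(A)\le 1$, the $r$-th largest job of $A$ has capacity at least $r$, by monotonicity and symmetry. This gives (i).

For (ii), let $A_r=\{j\in A:K^r\le\kappa_{ij}<K^{r+1}\}$, and let $W_r$ be its contribution to $W$. A set of at most $K^r$ jobs from $A_r$ has load at most $1$, because its largest job has capacity at least $K^r$. As $|A_r|\le K^{r+1}W_r$, we can split $A_r$ into at most $1+KW_r$ such sets. Now sum over $0\le r\le\log_Kn$.
\end{proof}

\head{Sparsifying the solution.}
Fix a solution $x$ of $\mathrm{LP}(1)$ with polynomial support, and set
\[
d=\lceil\ln n\rceil,\qquad K=2^{\lceil\sqrt{\log n}\rceil},\qquad R=\lceil192\ln K\rceil .
\]
We assume that $n$ is large enough that $4d^2(1+\ln n)\le K$. For smaller $n$, putting each job on any machine where it has load at most $1$ gives makespan $O(1)$.

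\begin{lemma}\label{lem:sparse}
In deterministic polynomial time we can find sets $C_{l,t}\subseteq J$, for $l\in M$ and $t\in[4d]$, such that $\psi_l(C_{l,t})\le1$ and every job lies in $C_{l,t}$ for exactly $d$ pairs $(l,t)$.
\end{lemma}
\begin{proof}
Draw the sets independently, with $C_{l,t}=C$ with probability $x_{l,C}$, and $C_{l,t}=\emptyset$ with the remaining probability. Let $c_j$ count the pairs whose set contains $j$, and let $x_{lj}=\sum_{C\ni j}x_{l,C}$. Then
\[
\E\sum_j2^{-c_j}=\sum_j\prod_l(1-x_{lj}/2)^{4d}\le ne^{-2d}\le2^{-d}.
\]
The method of conditional expectations finds an outcome with $c_j\ge d$ for all $j$. Delete the surplus occurrences.
\end{proof}

Let $U_l=\bigcup_tC_{l,t}$. The \emph{home} of job $j$ is a machine $i$ that maximizes $\kappa_{ij}$ subject to $j\in U_i$, and the \emph{weight} of $j$ is $q_j=1/\kappa_{ij}$ for this machine. Let $J_i\subseteq U_i$ be the set of jobs with home $i$, and write $q(A)=\sum_{j\in A}q_j$. Since $q_j\le1/\kappa_{lj}$ whenever $j\in U_l$, Lemma~\ref{lem:capacity}(i) gives
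\[
q(J_l)\le q(U_l)\le4d(1+\ln n)\le K/d .
\]
Define the \emph{influence} of $l$ on $i$ as $b_{il}=q(J_i\cap U_l)$. The sets $J_i$ are disjoint and each job is in at most $d$ of the sets $U_l$, so
\begin{equation}\label{eq:influence}
\sum_ib_{il}\le K\quad\text{for all }l,\qquad\qquad\sum_lb_{il}\le K\quad\text{for all }i .
\end{equation}

\head{Choosing configurations.}
Let $j\in J_i$. An \emph{occurrence} of $j$ is a pair $(l,t)$ with $j\in C_{l,t}$. It is \emph{strong} if $b_{il}\ge K^{-4}$ and \emph{weak} otherwise. The job is \emph{strong} if at least half of its occurrences are strong, and \emph{weak} otherwise. An occurrence is \emph{active} if it has the same type as its job. Thus every job has at least $d/2$ active occurrences.

A \emph{selection} is a vector $\omega=(\omega_l)_{l\in M}$ with $\omega_l\in[4d]^R$. It \emph{misses} $j$ if there is no active occurrence $(l,t)$ of $j$ such that $t$ appears in $\omega_l$. If $j$ has $n_l$ active occurrences on machine $l$, a uniformly random selection misses $j$ with probability
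\begin{equation}\label{eq:miss}
\prod_l\Big(1-\frac{n_l}{4d}\Big)^R\le e^{-R/8}\le K^{-24}.
\end{equation}
This probability is just as easy to compute when some of the $\omega_l$ are fixed. Each $\omega_l$ has $(4d)^R=n^{o(1)}$ possible values, so we can afford to try them all. Below, $i$ ranges over the at most $n$ machines with $J_i\neq\emptyset$.

\begin{lemma}\label{lem:weak}
In deterministic polynomial time we can find a selection such that, for every $i$, the weak jobs of $J_i$ that it misses have weight at most $3/K$.
\end{lemma}
\begin{proof}
Let $Y_i(\omega)$ be this weight. By \eqref{eq:miss}, $\E Y_i\le K^{-23}$. Put
\[
\xi_{il}=\E[Y_i\mid\omega_1,\dots,\omega_l]-\E[Y_i\mid\omega_1,\dots,\omega_{l-1}].
\]
Changing $\omega_l$ changes $Y_i$ by at most $b_{il}$, and it has no effect if $b_{il}\ge K^{-4}$. Hence $|\xi_{il}|\le\min(b_{il},K^{-4})$, and $\sum_l\xi_{il}^2\le K^{-3}$ by \eqref{eq:influence}.

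The sequence $\Phi_l=\sum_i\prod_{l'\le l}(1+K^2\xi_{il'})$ is a martingale with $\Phi_0\le n$, and all its summands are positive. Choose $\omega_1,\omega_2,\dots$ in turn so that it never increases. At the end each summand is at most $n$. Using $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$, we get
\[
K^2(Y_i-\E Y_i)-K^4\cdot K^{-3}\le\ln n .
\]
Since $\ln n\le K$, this gives $Y_i\le K^{-23}+2/K\le3/K$.
\end{proof}

For the strong jobs we adapt the argument of Beck and Alon for the algorithmic local lemma \cite{Beck91,Alon91}, in which a first round confines the failures to small components. Our setting is simpler than theirs, because we may keep the configurations from both rounds.

\begin{lemma}\label{lem:strong}
In deterministic polynomial time we can find two selections such that, for every $i$, the strong jobs of $J_i$ missed by both have weight at most $1/K$.
\end{lemma}
\begin{proof}
Let $Z_i(\omega)$ be $K$ times the weight of the strong jobs of $J_i$ missed by $\omega$. Then $\E Z_i\le K^{-22}$, and $Z_i$ depends only on the $\omega_l$ with $l\in N_i:=\{l:b_{il}\ge K^{-4}\}$. By \eqref{eq:influence}, $|N_i|\le K^5$ and each $l$ lies in at most $K^5$ of the sets $N_i$. Form a graph by joining distinct $i,i'$ when $N_i\cap N_{i'}\ne\emptyset$. Its balls of radius $1$ have at most $K^{10}$ vertices, and its balls of radius $2$ have at most $K^{20}$.

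Let $r=\lceil\log_Kn\rceil\le K$. A \emph{chain} is a sequence of $r$ distinct, pairwise nonadjacent vertices in which every vertex after the first is at distance $2$ from an earlier one. The number of chains is at most
\[
n(rK^{20})^{r-1}<K^{22r}\le(nK)^{22},
\]
and we can list them in polynomial time. Let $\Psi(\omega)$ be the sum of $Z_{i_1}\cdots Z_{i_r}$ over all chains $(i_1,\dots,i_r)$. The factors of each product depend on disjoint sets of variables. So $\E\Psi<1$, and the conditional expectations of $\Psi$ can be computed exactly. We can therefore find a selection $\omega$ with $\Psi(\omega)<1$.

Call $i$ \emph{bad} if $Z_i(\omega)>1$. No chain consists of bad vertices only. Let $B$ be a connected component of the subgraph induced by the bad vertices, and choose any vertex of $B$. As long as some vertex of $B$ is at distance more than $1$ from the chosen set, connectivity provides one at distance exactly $2$, and we choose it too. This process stops before $r$ vertices are chosen. Hence $|B|\le rK^{10}\le K^{11}$.

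For a fresh random selection, $\E\sum_{i\in B}Z_i\le K^{-11}<1$. By conditional expectations we can fix the variables indexed by $\bigcup_{i\in B}N_i$ so that $Z_i\le1$ for all $i\in B$. Different components use disjoint variables, so these choices extend to a single selection $\omega'$. For every $i$ we now have $Z_i(\omega)\le1$ or $Z_i(\omega')\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The three selections of Lemmas~\ref{lem:weak} and~\ref{lem:strong} pick at most $3R$ sets $C_{l,t}$ on each machine $l$. If a job lies in a picked set, assign it to the machine of one such set. Assign every other job to its home. The jobs sent home to $i$ have weight at most $4/K$. By subadditivity and Lemma~\ref{lem:capacity}(ii), every load is at most
\[
3R+1+\log_Kn+4=O(\sqrt{\log n}).
\]
After rescaling, any solution of $\mathrm{LP}(T)$ is thus rounded to makespan $O(T\sqrt{\log n})$. This bounds the integrality gap.

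Finally, let $T_0=\max_j\min_i\psi_i(\{j\})$, so that $T_0\le\mathrm{OPT}\le nT_0$. We may assume $0<T_0<\infty$. Run Lemma~\ref{lem:solve} with $T=T_0,2T_0,4T_0,\dots$. It returns a solution of $\mathrm{LP}(5T)$ for some $T\le2\,\mathrm{OPT}$, and we round that solution.
\end{proof}

\section{Reduction from Low-Error PCPs}\label{sec:hard}
We prove Theorem~\ref{thm:hard} by way of the following statement about hypergraphs.

\begin{theorem}\label{thm:hyper}
There are constants $\eps>0$ and $C$, and a deterministic polynomial-time algorithm that maps a 3SAT formula of size $N$ to an $(h,Ch)$-hypergraph $H$ with $\sqrt{\log N}\le h\le C\sqrt{\log N}$, such that the following holds. If the formula is satisfiable then $H$ is coverable. Otherwise $H$ is $(\eps,e^{-Ch})$-robust.
\end{theorem}

\head{Overview.}
Following \cite{ABP23}, we will overlay $h$ shifted copies of $H$, at different scales, on one set of machines. Consecutive scales must be about $1/\delta$ apart, where $\delta$ is the robustness. The instance then has size about $|\cE|\delta^{-h}$, and the gap is $\eps h$. For a gap of $\Omega(\sqrt{\log n})$ we therefore need both $\eps=\Omega(1)$ and $\delta=e^{-O(h)}$. In \cite{ABP23} a block is the label set of a label cover vertex. This makes the gap only a small power of $h$, dictated by the soundness of label cover.

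Long codes give constant $\eps$ for constant $h$. This underlies the hardness of hypergraph vertex cover \cite{DGK02,DGKR05,KM26} and of finding independent sets in rainbow-colorable hypergraphs \cite{GL18}. We face two further obstacles. First, we need robustness $e^{-O(h)}$ for growing $h$, and even a logarithmic loss in the exponent would be too much. We obtain it from an entropy argument in Section~\ref{sec:gadget}. Second, long codes are so large that they only allow blocks of size $g=(\log N)^{\gamma}$ for a small constant $\gamma$. In Section~\ref{sec:product} we give a product that multiplies block sizes and keeps the robustness singly exponential. A constant number of products takes us from $g$ to $\sqrt{\log N}$.

\subsection{The Gadget}\label{sec:gadget}
Say that a function $f:[L]\to\Z_g$ \emph{covers} $a$ if $f(a)=0$. The idea that $O(g)$ members of a dense family suffice to cover all but $O(g)$ coordinates goes back to \cite{DGK02,DGKR05}. We need a counting version with a fixed exceptional set. Our proof couples coordinates one at a time, in the manner of Marton \cite{Mar86}.

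\begin{lemma}\label{lem:gadget}
There is an absolute constant $C_1$ such that the following holds whenever $g\ge2$ and $4L\le e^g$. For each $S\subseteq[L]$ there is a distribution $\cP_S$ on $16g$-tuples of functions $[L]\to\Z_g$ with these properties.
\begin{enumerate}
\item[(i)] Each function in the tuple is uniformly distributed, and every $a\in S$ is always covered by some function in the tuple.
\item[(ii)] For every $\Gamma\subseteq\Z_g^L$ of density at least $1/2$ there is a set $\Lambda(\Gamma)\subseteq[L]$ of size at most $23g$ such that, for every $S$ disjoint from $\Lambda(\Gamma)$,
\[
\Pr_{\cP_S}[\text{all $16g$ functions lie in }\Gamma]\ge e^{-C_1g}.
\]
\item[(iii)] The probabilities in $\cP_S$ are explicit rationals with a common denominator that is at most $g^{32gL}$ and does not depend on $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w=8g$. We view the tuple as the rows of two $w\times L$ matrices $F$ and $F'$. Let $\mu$ be the uniform distribution on columns, that is, on $\Z_g^w$. Call a column \emph{void} if it has no zero entry. Under $\mu$ this has probability $z=(1-1/g)^w\in[4^{-8},e^{-8}]$.

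\smallskip\noindent\emph{The distribution.}
Let $\alpha,\alpha'$ be distributions on columns whose void probabilities $y,y'$ are at most $1/2$. We define a coupling $\alpha\bowtie\alpha'$ under which the two columns are never both void. With probabilities $y$, $y'$ and $1-y-y'$, decide that only the first column is void, that only the second is, or that neither is. Then draw the columns independently from $\alpha$ and $\alpha'$, conditioned on this decision.

In $\cP_S$ the pairs of columns $(F_a,F'_a)$, $a\in[L]$, are independent. They have law $\mu\bowtie\mu$ for $a\in S$ and $\mu\otimes\mu$ for $a\notin S$. Property (i) is immediate. Both laws have common denominator $g^{2w}(g^w-(g-1)^w)^2$, which gives (iii).

We will need the bound
\begin{equation}\label{eq:coupling}
\KL{\alpha\bowtie\alpha'}{\mu\bowtie\mu}\le z^{-1}\big(\KL{\alpha}{\mu}+\KL{\alpha'}{\mu}\big).
\end{equation}
By the chain rule, the left side equals
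\[
D_0+\big(\KL{\alpha}{\mu}-\kl{y}{z}\big)+\big(\KL{\alpha'}{\mu}-\kl{y'}{z}\big),
\]
where $D_0$ is the relative entropy of $(y,y',1-y-y')$ with respect to $(z,z,1-2z)$. By \eqref{eq:chi} and $z\le1/4$,
\[
D_0\le\frac{(y-z)^2+(y'-z)^2}{z}+\frac{(y+y'-2z)^2}{1-2z}
\le\frac2z\big((y-z)^2+(y'-z)^2\big)\le\frac{\kl{y}{z}+\kl{y'}{z}}{z}.
\]
Both bracketed differences above are nonnegative, so \eqref{eq:coupling} follows. The same bound is clear if $\bowtie$ is replaced by $\otimes$ on the left.

\smallskip\noindent\emph{The exceptional set.}
Let $\nu$ be the uniform distribution on $\Gamma$. For $f\in\Gamma$, let $p_a(f)$ be the probability under $\nu$ that coordinate $a$ is zero, given that the first $a-1$ coordinates agree with $f$. The relative entropy of $\nu$ with respect to the uniform distribution on $\Z_g^L$ is at most $\ln2$. So the chain rule and data processing give $\sum_a\E_\nu\,\kl{p_a}{1/g}\le\ln2$. Define
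\[
\Lambda(\Gamma)=\{a:\Pr\nolimits_\nu[p_a<1/(2g)]>1/4\}.
\]
By \eqref{eq:lowertail}, each $a\in\Lambda(\Gamma)$ contributes at least $\frac14\cdot\frac1{8g}$ to the sum. Hence $|\Lambda(\Gamma)|\le32g\ln2\le23g$.

Now let $F$ have independent rows $f_1,\dots,f_w\sim\nu$, and let $\alpha_a$ be the law of its $a$-th column given the earlier columns. The void probability of $\alpha_a$ is $\prod_i(1-p_a(f_i))$. If $a\notin\Lambda(\Gamma)$, then by Hoeffding's inequality, except with probability $e^{-w/8}=e^{-g}$, at least half of the rows have $p_a(f_i)\ge1/(2g)$. In that case the void probability is at most $e^{-w/(4g)}<1/2$. We record this, together with another application of the chain rule:
\begin{equation}\label{eq:columns}
\Pr[\alpha_a\text{ has void probability}>1/2]\le e^{-g}\ \ (a\notin\Lambda(\Gamma)),\qquad
\sum_a\E\,\KL{\alpha_a}{\mu}\le w\ln2 .
\end{equation}

\smallskip\noindent\emph{The coupling.}
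Let $S$ be disjoint from $\Lambda(\Gamma)$. We generate $(F,F')$ column by column. At step $a$, let $\alpha_a$ and $\alpha'_a$ be the conditional laws just defined, evaluated at the earlier columns of $F$ and of $F'$ respectively. The step is \emph{blocked} if $a\in S$ and one of these laws has void probability above $1/2$. Draw $(F_a,F'_a)$ from $\alpha_a\bowtie\alpha'_a$ if $a\in S$ and the step is not blocked, and from $\alpha_a\otimes\alpha'_a$ otherwise. Call the resulting distribution $Q$.

Given the past of both matrices, $F_a$ has law $\alpha_a$, which depends only on the past of $F$. So under $Q$ the matrix $F$ has independent rows with law $\nu$, and the same is true of $F'$. In particular all rows lie in $\Gamma$. By \eqref{eq:columns}, some step is blocked with probability at most $2Le^{-g}\le1/2$.

Let $\widetilde Q$ follow $Q$ until the first blocked step, and draw columns as in $\cP_S$ from that step on. Let $A$ be the event that all rows lie in $\Gamma$. Then $\widetilde Q(A)\ge1/2$. Expand $\KL{\widetilde Q}{\cP_S}$ by the chain rule. The first blocked step and all later steps contribute nothing, and before then $\widetilde Q$ agrees with $Q$. So \eqref{eq:coupling} and \eqref{eq:columns} give
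\[
\KL{\widetilde Q}{\cP_S}\le z^{-1}\sum_a\E_Q\big[\KL{\alpha_a}{\mu}+\KL{\alpha'_a}{\mu}\big]\le2\cdot4^8\,w\ln2 .
\]
By \eqref{eq:event}, $\ln(1/\cP_S(A))\le2\big(\KL{\widetilde Q}{\cP_S}+\ln2\big)=O(g)$. This proves (ii).
\end{proof}

\subsection{The Base Hypergraph}\label{sec:base}
Let $k$ and $c_0$ be as in Theorem~\ref{thm:pcp}. Let $r>k$ be an integer constant, to be fixed below in terms of $k$ and $c_0$. For a formula of size $N$, which we may assume is large, set
\[
g=\lceil(\log N)^{1/(2r)}\rceil,\qquad t=23g,\qquad\eta=1/(4t^k).
\]
Then $\eta\ge1/\log N$, and Theorem~\ref{thm:pcp} gives a $k$-CSP $E$ with soundness $\eta$. We identify $\Sigma^k$ with $[L]$ and call its elements \emph{labels}. Since $L\le(4t^k)^{c_0k}$ is polynomial in $g$, we have $4L\le e^g$. We now build a hypergraph $H_0=(X_0,\cE_0)$.

\head{Vertices.}
Let $X_0=E\times\Z_g^L$. The blocks are the sets $\{(e,f+c):c\in\Z_g\}$, where $c$ is added to every coordinate of $f$.

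\head{Edges.}
An \emph{occurrence} of a variable $v$ is a pair $(e,j)$ with $v_j(e)=v$. Suppose that $v$ has $n_v\le|E|$ occurrences. Let $\pi_v$ be the distribution on them obtained by reducing a uniform element of $[|E|]$ modulo $n_v$. It gives each occurrence probability at most $2/n_v$. A random edge is generated as follows, with all choices made independently.
\begin{enumerate}
\item Pick $e_0\in E$ uniformly. For $i\in[k]$, pick an occurrence $(e_i,j_i)\sim\pi_{v_i(e_0)}$.
\item Pick uniformly random subsets $B_1,\dots,B_k$ of $\Sigma$, and put
\[
S_0=\{a\in R_{e_0}:a_i\notin B_i\text{ for all }i\in[k]\},\qquad S_i=\{a\in\Sigma^k:a_{j_i}\in B_i\}\quad(i\in[k]).
\]
\item For $0\le i\le k$, draw a tuple from $\cP_{S_i}$, and put $(e_i,f)$ in the edge for each $f$ in this tuple.
\end{enumerate}
The sets $B_i$ play the role of the set system of Lund and Yannakakis \cite{LY94}.

For every $e\in E$, summing over its $k$ occurrences gives
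\begin{equation}\label{eq:marginal}
\sum_{i=0}^k\Pr[e_i=e]\le\frac1{|E|}+\sum_{j=1}^k\frac{n_{v_j(e)}}{|E|}\cdot\frac2{n_{v_j(e)}}=\frac{2k+1}{|E|}.
\end{equation}
With Lemma~\ref{lem:gadget}(i), this shows that $H_0$ is a $(g,w_0)$-hypergraph for $w_0=16(2k+1)g$.

By Lemma~\ref{lem:gadget}(iii), the number of seeds is at most $|E|^{k+1}2^{k|\Sigma|}g^{32gL(k+1)}$. For large $g$, this and $|X_0|$ are at most $|E|^{k+1}\exp(g^{c_1})$, where $c_1$ depends only on $k$ and $c_0$. We fix $r$ so that $2r\ge c_1$. Then $g^{c_1}=O(\log N)$, and $H_0$ can be built in polynomial time.

\subsubsection{Completeness}
\begin{lemma}\label{lem:complete}
If some assignment $\sigma$ satisfies all constraints, then $H_0$ is coverable.
\end{lemma}
\begin{proof}
Let $a^e=(\sigma(v_1(e)),\dots,\sigma(v_k(e)))\in R_e$. The set $\{(e,f):f(a^e)=0\}$ has exactly one vertex in each block. Consider an edge. If $\sigma(v_i(e_0))\in B_i$ for some $i\in[k]$, then $a^{e_i}\in S_i$. Otherwise $a^{e_0}\in S_0$. In both cases, Lemma~\ref{lem:gadget}(i) shows that the edge meets our set.
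\end{proof}

\subsubsection{Soundness}
\begin{lemma}\label{lem:sound}
If every assignment satisfies at most an $\eta$ fraction of the constraints, then $H_0$ is $(\eps_0,\delta_0)$-robust, where
\[
\eps_0=\frac1{8(2k+1)},\qquad\delta_0=\tfrac12\,2^{-(k+1)t}e^{-(k+1)C_1g}=e^{-O(g)}.
\]
\end{lemma}
\begin{proof}
Let $|O|\le\eps_0|X_0|$, and put $\Gamma_e=\{f:(e,f)\notin O\}$. Call $e$ \emph{good} if $\Gamma_e$ has density at least $1/2$. Let $\Lambda_e=\Lambda(\Gamma_e)$ if $e$ is good, and $\Lambda_e=\emptyset$ otherwise, so that $|\Lambda_e|\le t$. At most a $2\eps_0$ fraction of the constraints are not good. By \eqref{eq:marginal}, all of $e_0,\dots,e_k$ are good with probability at least $3/4$.

Given the outcome of Step 1, let $P_i=\{b_{j_i}:b\in\Lambda_{e_i}\}$ for $i\in[k]$. Call the outcome \emph{consistent} if $R_{e_0}$ meets $P_1\times\dots\times P_k$. We claim that this has probability at most $1/4$. To see this, define a random assignment $\sigma$. Independently for each variable $v$, pick $(e,j)\sim\pi_v$ and a uniform label $b\in\Lambda_e$, and set $\sigma(v)=b_j$. If $\Lambda_e$ is empty, set $\sigma(v)$ arbitrarily. The variables of a constraint $e_0$ are distinct, so the occurrences picked for them are distributed as in Step 1. If they form a consistent outcome, then $\sigma$ satisfies $e_0$ with probability at least $t^{-k}$. Thus $t^{-k}\Pr[\text{consistent}]\le\eta$, which proves the claim.

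So with probability at least $1/2$, the outcome of Step 1 is inconsistent and all the $e_i$ are good. Fix such an outcome. For each $a\in\Lambda_{e_0}\cap R_{e_0}$, choose $i(a)\in[k]$ with $a_{i(a)}\notin P_{i(a)}$. Consider the event in Step 2 that
\[
B_i\cap P_i=\emptyset\ \text{ for all }i\in[k],\qquad a_{i(a)}\in B_{i(a)}\ \text{ for all }a\in\Lambda_{e_0}\cap R_{e_0}.
\]
It prescribes at most $(k+1)t$ memberships, and these do not conflict. So it has probability at least $2^{-(k+1)t}$. When it occurs, $S_i\cap\Lambda_{e_i}=\emptyset$ for all $0\le i\le k$. By Lemma~\ref{lem:gadget}(ii), each of the $k+1$ independent tuples of Step 3 then avoids $O$ with probability at least $e^{-C_1g}$.
\end{proof}

\subsection{A Product of Hypergraphs}\label{sec:product}
To multiply two hypergraphs, we take an edge of the first and attach a separate edge of the second to each of its vertices. Choosing the attached edges independently would make the product too large. As in derandomized graph products \cite{AFWZ95}, we use an expander instead.

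\begin{lemma}\label{lem:product}
For $i=1,2$, let $H_i=(X_i,\cE_i)$ be an $(h_i,w_i)$-hypergraph, and let $\delta_2\in(0,1]$ be given. We can construct, in time polynomial in its size, an $(h_1h_2,w_1w_2)$-hypergraph $H$ on $X_1\times X_2$ with at most $|\cE_1||\cE_2|(2w_1/\delta_2)^{O(w_1)}$ edges such that:
\begin{enumerate}
\item[(i)] if $H_1$ and $H_2$ are coverable, then so is $H$;
\item[(ii)] if each $H_i$ is $(\eps_i,\delta_i)$-robust, then $H$ is $\big(\eps_1\eps_2,\ \tfrac12\delta_1(\delta_2/2)^{w_1}\big)$-robust.
\end{enumerate}
\end{lemma}
\begin{proof}
The blocks of $H$ are the products of blocks. Take an expander with vertex set $\cE_2$ and $\lambda^2=\delta_2/(8w_1)$. To generate an edge, pick $e=\{x_1,\dots,x_u\}\in\cE_1$ and a \emph{center} in $\cE_2$, uniformly and independently. Then pick independent random neighbors $e'_1,\dots,e'_{w_1}$ of the center, and output
\[
\bigcup_{i\le u}\ \{x_i\}\times e'_i .
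\]
The bounds on the number and size of the edges are clear. Each $e'_i$ is uniform in $\cE_2$ and independent of $e$. So any given vertex lies in the edge with probability at most $(w_1/|X_1|)(w_2/|X_2|)$, as Definition~\ref{def:block} requires.

For (i), take the product of the two covers. Some $x_i$ lies in the first, and $e'_i$ meets the second.

For (ii), let $|O|\le\eps_1\eps_2|X_1||X_2|$ and put $O_x=\{x':(x,x')\in O\}$. At most $\eps_1|X_1|$ vertices $x$ have $|O_x|>\eps_2|X_2|$, so $e$ avoids all of them with probability at least $\delta_1$. Fix such an $e$. For $i\le u$, the set $A_i$ of edges of $H_2$ that are disjoint from $O_{x_i}$ has density at least $\delta_2$. By \eqref{eq:sampler} and a union bound, with probability at least $1-4w_1\lambda^2/\delta_2=1/2$ the center has at least a $\delta_2/2$ fraction of its neighbors in every $A_i$. Given such a center, we have $e'_i\in A_i$ for all $i\le u$ with probability at least $(\delta_2/2)^{w_1}$. The edge is then disjoint from $O$.
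\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $H^{(1)}=H_0$. For $1\le j<r$, let $H^{(j+1)}$ be the product of $H_1=H^{(j)}$ and $H_2=H_0$, formed with $\delta_2=\delta_0$. Then $H^{(j)}$ is a $(g^j,w_0^j)$-hypergraph. We output $H^{(r)}$, for which $h=g^r=\Theta(\sqrt{\log N})$ and $w_0^r=O(h)$, since $r$ is a constant.

The $j$-th product multiplies the number of edges by at most $|\cE_0|(2w_0^j/\delta_0)^{O(w_0^j)}=|\cE_0|e^{O(g^{j+1})}$. So $H^{(r)}$ has size polynomial in $N$. If the formula is satisfiable, $H^{(r)}$ is coverable by Lemmas~\ref{lem:complete} and~\ref{lem:product}(i). Otherwise, by Lemmas~\ref{lem:sound} and~\ref{lem:product}(ii), it is $(\eps_0^r,\delta)$-robust with
\[
\ln\frac1\delta\le\ln\frac1{\delta_0}+\sum_{j=1}^{r-1}\Big(\ln2+w_0^j\ln\frac2{\delta_0}\Big)=O(g^r)=O(h).\qedhere
\]
\end{proof}

\subsection{The Scheduling Instance}
This step adapts the construction of \cite{ABP23}. Let $H=(X,\cE)$ be the $(h,w)$-hypergraph of Theorem~\ref{thm:hyper}, with $w=Ch$, and let $\delta=e^{-Ch}$. Let $\Delta\le w|\cE|/|X|$ be its maximum degree, and put $b=\lceil w/\delta\rceil=e^{O(h)}$.

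\head{Machines.}
The machines are the vertices of $H$. Identify each block with $\Z_h$, and write $x+s$ for the vertex obtained by shifting $x$ by $s$ within its block. Shifts act on sets of vertices elementwise.

\head{Jobs.}
For each edge $e$ and each \emph{class} $s\in[h]$, create $(4b)^s$ jobs. They have size $2^{-s}$ on the machines in $e+s$, and infinite size elsewhere. The number of jobs is
\[
n\le2|\cE|(4b)^h=|\cE|e^{O(h^2)}=N^{O(1)}.
\]

\head{Norm.}
Let $\tau_s=\Delta(4b)^s/b$, which is an integer between $1$ and $n$. Every machine has the norm
\[
\psi=\sum_{s\in[h]}\psi^{(s)},\qquad\psi^{(s)}(v)=\frac{\Top{\tau_s}(v)}{\tau_s2^{-s}}.
\]

\begin{lemma}\label{lem:yes}
If $H$ is coverable, there is an assignment of makespan at most $3$.
\end{lemma}
\begin{proof}
Let $V$ be a cover with one vertex in each block. The sets $V+s$, $s\in[h]$, are disjoint, and $V+s$ meets $e+s$ for every edge $e$. Send the class-$s$ jobs of $e$ to a machine in this intersection. Each machine then receives jobs of at most one class $s$, and at most $\Delta(4b)^s=b\tau_s$ of them. A term $\psi^{(s-u)}$ with $u\ge0$ is at most $2^{-u}$. A term $\psi^{(s+u)}$ with $u\ge1$ is at most
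\[
\frac{b\tau_s2^{-s}}{\tau_{s+u}2^{-s-u}}=b\,(2b)^{-u}\le2^{-u}.
\]
These bounds sum to at most $3$.
\end{proof}

\begin{lemma}\label{lem:no}
If $H$ is $(\eps,\delta)$-robust, every assignment has average load more than $\eps h$.
\end{lemma}
\begin{proof}
We may assume that no job is placed where its size is infinite. Let $O_s$ be the set of machines that receive at least $\tau_s$ jobs of class $s$. On these machines $\psi^{(s)}\ge1$, so the total load is at least $\sum_s|O_s|$.

Suppose that $|O_s|\le\eps|X|$ for some $s$. Applying robustness to $O_s-s$, we find at least $\delta|\cE|$ edges $e$ such that $e+s$ is disjoint from $O_s$. So at least $\delta|\cE|(4b)^s$ jobs of class $s$ are placed outside $O_s$. But the number of class-$s$ jobs on machines outside $O_s$ is less than
\[
|X|\tau_s\le\frac{w|\cE|(4b)^s}{b}\le\delta|\cE|(4b)^s,
\]
a contradiction. Hence $|O_s|>\eps|X|$ for all $s\in[h]$.
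\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The instance is built in deterministic polynomial time. By Theorem~\ref{thm:hyper} and Lemmas~\ref{lem:yes} and~\ref{lem:no}, a satisfiable formula gives makespan at most $3$, and an unsatisfiable one forces average load more than $\eps h$. Since $n=N^{O(1)}$ and $h\ge\sqrt{\log N}$, we have $\eps h\ge3c\sqrt{\log n}$ for a constant $c>0$.
\end{proof}

\section{Concluding Remarks}
We have not tried to optimize the constants in Theorems~\ref{thm:alg} and~\ref{thm:hard}, and they are far apart. A natural next question concerns other outer norms. With general inner norms, the best ratio is $\Theta(\log n)$ for outer norm $\ell_1$ \cite{DLR23} and $\Theta(\sqrt{\log n})$ for $\ell_\infty$, and it lies between these two bounds for every outer norm. We do not know the answer for $\ell_p$ with $1<p<\infty$. In particular, is $O(\sqrt{\log n})$ achievable for all $p\ge2$?

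\end{document}
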